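# A short proof of the strong polarized relation at a singular cardinal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garti and Shelah proved, from a supercompact cardinal, that $\binom{\mu^+}{\mu}\to\binom{\mu^+}{\mu}^{1,1}_2$ can hold at a singular limit $\mu$ of measurable cardinals. We show that, after Laver's preparation, it suffices to add Cohen subsets of $\mu$ and then one Prikry sequence. The ultrafilter for the Prikry forcing comes from a single density argument. No dominating iteration, extenders, scales or instances of GCH are needed. The same counting lemma also gives a short proof of their ZFC criterion for the relation.

## 1. Introduction

The relation $\binom{\lambda}{\mu}\to\binom{\lambda}{\mu}^{1,1}_\theta$ says that every colouring $c:\lambda\times\mu\to\theta$ is constant on some $A\times B$ with $|A|=\lambda$ and $|B|=\mu$. For $\lambda=\mu^+$ and $\theta=2$ it fails if $2^\mu=\mu^+$ [3]. If $\mu$ is a singular strong limit and $2^\mu>\mu^+$, one can obtain $A$ of order type $\mu+1$ (Shelah [14]), and indeed of any order type below $\mu^+$ (Garti and Villaveces [8]).

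Garti and Shelah [5] obtained the full relation. Their result consists of a ZFC criterion and a consistency theorem, and we prove both.

"For large $\varepsilon$" means for all $\varepsilon$ in a final segment of $\kappa$. A product $\prod_{\varepsilon<\kappa}\rho_\varepsilon$ is *$\chi$-directed* if, for any fewer than $\chi$ members, there is a member that exceeds each of them for large $\varepsilon$.

**Theorem A.** *Let $\theta<\kappa=\operatorname{cf}\mu<\mu$ and $\operatorname{cf}\lambda>2^\kappa$. Let $\langle\lambda_\varepsilon:\varepsilon<\kappa\rangle$ be strongly inaccessible cardinals between $\kappa$ and $\mu$, tending to $\mu$, with $2^{\lambda_\varepsilon}=\lambda_\varepsilon^+$. If $\prod\lambda_\varepsilon$ and $\prod\lambda_\varepsilon^+$ are $\lambda^+$-directed, then $\binom{\lambda}{\mu}\to\binom{\lambda}{\mu}^{1,1}_\theta$.*

This contains the theorem called "the main result" in [5]. There the $\lambda_\varepsilon$ are measurable, and the products are $\operatorname{cf}(\Upsilon)$-directed for some $\Upsilon$ with $\operatorname{cf}(\Upsilon)>\lambda$.

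**Theorem B.** *Let $\mu$ be supercompact and let $\chi>\mu^+$ be regular. There is a forcing extension, preserving all cardinals $\ge\mu$, in which $\mu$ is a limit of measurable cardinals, $\operatorname{cf}\mu=\omega$, and*
$$\binom{\lambda}{\mu}\to\binom{\lambda}{\mu}^{1,1}_\theta$$
*for every $\theta<\operatorname{cf}\mu$ and every cardinal $\lambda<\chi$ with $\operatorname{cf}\lambda>2^{\aleph_0}$. In particular, this holds for $\lambda=\mu^+$.*

### Previous proofs

Most of the work lies in the consistency theorem. The earlier proofs obtain it by forcing hypotheses like those of Theorem A, and two constructions are available.

* The construction in [5] iterates dominating forcings that are not $\mu$-closed. It needs a variant of Laver's indestructibility theorem, a master condition for the iteration, and an iteration theorem for a strong chain condition. It also arranges local GCH and transfers scales through Prikry forcing.
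* The true cofinalities of such products can also be controlled by the extender-based Prikry forcing of Gitik and Magidor [10]; see Garti, Magidor and Shelah [4]. This needs only a strong cardinal, but rests on the theory of that forcing and the analysis of its scales.

On the combinatorial side, Garti and Shelah [6, Theorem 2.6] replaced the measures of [5] by a counting argument at inaccessible cardinals. In [7] they extended it to cardinals such as $\aleph_\omega$.

### What is new

The new contribution is the proof of Theorem B. We show directly that the rows of any colouring have, eventually, only a few restrictions to suitable initial segments of $\mu$. Cohen forcing gives the required covering property modulo an ultrafilter (Lemma 2). Prikry forcing turns "modulo the ultrafilter" into "eventually" (Lemma 4). The ultrafilter need not be normal, so we get it simply by extending a filter.

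Lemma 1 and the proof of Theorem A condense the argument of [6], with one thinning of the rows in place of five. The idea of Lemma 2 comes from the ultrafilters on $\omega$ built from Cohen reals by Roitman [13] and Canjar [2]; see [1] for related questions at measurable cardinals. Lemma 3 is the classical Prikry property, proved here for completeness.

Beyond basic forcing, the two theorems use only the following facts.

* **Laver's theorem** [12]. If $\mu$ is supercompact, there is a forcing of size $\mu$ after which $\mu$ is supercompact and remains so after every ${<}\mu$-directed closed forcing.
* If $\mu$ is supercompact, then it is an inaccessible limit of measurable cardinals, and every $\mu$-complete filter extends to a $\mu$-complete ultrafilter [11, Chapter 20].

Theorem A covers all cofinalities. Theorem B has the same large cardinal hypothesis and the same cofinality as the construction carried out in [5]. We do not treat the variant with Magidor forcing that is indicated there.

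## 2. Few restrictions suffice

A sequence of sets $\langle Y_\varepsilon:\varepsilon<\kappa\rangle$ *captures* a sequence $x$ if $x(\varepsilon)\in Y_\varepsilon$ for large $\varepsilon$. The rows of a colouring $c$ are the functions $c_\alpha=c(\alpha,\cdot)$.

**Lemma 1.** *Let $\theta<\kappa=\operatorname{cf}\mu<\mu$, let $\operatorname{cf}\lambda>2^\kappa$, and let $c:\lambda\times\mu\to\theta$. Let $\langle\lambda_\varepsilon:\varepsilon<\kappa\rangle$ be regular cardinals below $\mu$ tending to $\mu$. Suppose that $Y_\varepsilon$ is a set of functions $\lambda_\varepsilon\to\theta$ with $\theta^{|Y_\varepsilon|}<\lambda_\varepsilon$, and that*
$$\langle Y_\varepsilon\rangle\text{ captures }\langle c_\alpha\restriction\lambda_\varepsilon\rangle\text{ for every }\alpha<\lambda.\tag{$*$}$$
*Then $c$ is constant on some $A\times B$ with $|A|=\lambda$ and $|B|=\mu$.*

*Proof.* The map $\beta\mapsto\langle y(\beta):y\in Y_\varepsilon\rangle$ takes fewer than $\lambda_\varepsilon$ values on $\lambda_\varepsilon$. So it is constant on some $B_\varepsilon\subseteq\lambda_\varepsilon$ of size $\lambda_\varepsilon$. By $(*)$, each row $c_\alpha$ is constant on $B_\varepsilon$ for large $\varepsilon$.

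Since $\theta<\kappa$ and $\kappa$ is regular, there are a colour $i_\alpha$ and an unbounded $u_\alpha\subseteq\kappa$ such that $c_\alpha$ has constant value $i_\alpha$ on $\bigcup_{\varepsilon\in u_\alpha}B_\varepsilon$. Since $2^\kappa<\operatorname{cf}\lambda$, the pair $(i_\alpha,u_\alpha)$ has a fixed value $(i,u)$ on a set $A$ of size $\lambda$. Put $B=\bigcup_{\varepsilon\in u}B_\varepsilon$. ∎

**Proof of Theorem A.** Fix $c$. Suppose that $\langle Y_\varepsilon\rangle$ satisfies $(*)$, that $|Y_\varepsilon|\le\rho_\varepsilon$ for cardinals $\rho_\varepsilon$, and that $\prod\rho_\varepsilon$ is $\lambda^+$-directed. Then we can shrink each $Y_\varepsilon$ to size less than $\rho_\varepsilon$ while keeping $(*)$.

To do so, list $Y_\varepsilon$ in order type at most $\rho_\varepsilon$. Let $h_\alpha(\varepsilon)$ be the index of $c_\alpha\restriction\lambda_\varepsilon$ in this list, or $0$ if it is absent. Take $h\in\prod\rho_\varepsilon$ eventually above every $h_\alpha$, and keep only the entries with index below $h(\varepsilon)$.

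Start with $Y_\varepsilon$ the set of all functions $\lambda_\varepsilon\to\theta$, which has size at most $\lambda_\varepsilon^+$. Shrink with $\rho_\varepsilon=\lambda_\varepsilon^+$, and then with $\rho_\varepsilon=\lambda_\varepsilon$. Now $|Y_\varepsilon|<\lambda_\varepsilon$, so $\theta^{|Y_\varepsilon|}<\lambda_\varepsilon$ by inaccessibility. Apply Lemma 1. ∎

## 3. An ultrafilter from Cohen forcing

We turn to Theorem B. Let $V$ be the model after Laver's preparation, and let $I$ be the set of infinite cardinals below $\mu$. A *slalom* is a function $f$ on $I$ such that $f(\nu)\subseteq V_\mu$ and $|f(\nu)|\le\nu$ for all $\nu\in I$.

Let $\mathbb C$ consist of the partial functions $p$ on $\chi\times I$ of size less than $\mu$ with $p(\xi,\nu)\in[V_\mu]^{\le\nu}$, ordered by extension. Each entry has $\mu$ possible values, so this is the usual forcing that adds $\chi$ Cohen functions from $\mu$ to $\mu$. It is ${<}\mu$-directed closed and $\mu^+$-cc.

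Let $G$ be generic and put $W=V[G]$. Cardinals, cofinalities and $V_\mu$ are unchanged, and $\mu$ is supercompact in $W$. For $\xi<\chi$, let $g_\xi(\nu)=(\bigcup G)(\xi,\nu)$; this is the $\xi$-th generic slalom. Let $\mathbb C_\xi$ consist of the conditions with domain contained in $\xi\times I$, and put $G_\xi=G\cap\mathbb C_\xi$.

**Lemma 2.** *In $W$ there is a $\mu$-complete ultrafilter $U$ on $I$, containing all final segments, with the following property. For every family $F$ of fewer than $\chi$ slaloms there is a slalom $g$ such that*
$$\{\nu:f(\nu)\subseteq g(\nu)\}\in U\quad\text{for all }f\in F.$$

*Proof.* A slalom is a subset of $V_\mu$, so by the chain condition it has a name involving at most $\mu$ conditions. Since $\chi$ is regular, the members of any such $F$ all lie in one $V[G_\xi]$ with $\xi<\chi$. It therefore suffices for $U$ to contain the final segments and all the sets
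$$E(\xi,f)=\{\nu:f(\nu)\subseteq g_\xi(\nu)\},\qquad \xi<\chi,\quad f\in V[G_\xi]\text{ a slalom}.$$
We show that any fewer than $\mu$ of these sets have unbounded intersection. Together with the final segments, they then generate a proper $\mu$-complete filter, and we take $U$ to be any $\mu$-complete ultrafilter extending it.

Consider $E(\xi_i,f_i)$ for $i<\delta$, where $\delta<\mu$. Choose $\mathbb C_{\xi_i}$-names $\dot f_i$ for the $f_i$, forced to be slaloms. By closure, the list $\langle(\xi_i,\dot f_i):i<\delta\rangle$ belongs to $V$, where we now work.

Given $p\in\mathbb C$ and $\gamma<\mu$, choose $\nu\in I$ above $\gamma$ and $\delta$ such that $p$ has no entry with second coordinate $\nu$. Extend $p$ by running through the ordinals $\xi\in\{\xi_i:i<\delta\}$ in increasing order, taking unions at limits. At stage $\xi$ do two things.

1. Using closure, extend the $\mathbb C_\xi$-part of the current condition to decide $\dot f_i(\nu)$ for all $i$ with $\xi_i=\xi$.
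2. Put the union of the decided sets at position $(\xi,\nu)$.

The union has size at most $\nu$, because $\delta<\nu$. The position $(\xi,\nu)$ is still free, because every entry added so far has first coordinate below $\xi$.

There are fewer than $\mu$ stages, so the result is a condition. It forces $\dot f_i(\nu)\subseteq\dot g_{\xi_i}(\nu)$ for all $i<\delta$. By density, $\bigcap_{i<\delta}E(\xi_i,f_i)$ is unbounded. ∎

## 4. One Prikry sequence

Work in $W$, and let $\mathbb P$ be the tree Prikry forcing for $U$ (see [9, §1.2]). A condition is a tree $T$ of finite increasing sequences from $I$, with a node $s$, its *stem*, such that:

* every node of $T$ is comparable with $s$;
* $\{\nu:t^\frown\nu\in T\}\in U$ whenever $s\subseteq t\in T$.

Smaller trees are stronger. If $s\subseteq t\in T$, the nodes of $T$ comparable with $t$ form a condition $T_t$ with stem $t$. Two conditions with the same stem are compatible, so $\mathbb P$ is $\mu^+$-cc.

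Let $H$ be generic over $W$. By density, the union of its stems is an increasing sequence $\langle\nu_n:n<\omega\rangle$ cofinal in $\mu$. If $T\in H$ and $t=\langle\nu_0,\dots,\nu_n\rangle$ extends the stem of $T$, then $t\in T$ and $T_t\in H$.

**Lemma 3 (Prikry).** *If $X\in W$ has size less than $\mu$ and $T\Vdash\tau\in X$, then some condition $T'\subseteq T$ with the same stem decides $\tau$.*

*Proof.* Call a node *good* if it is the stem of a condition contained in $T$ that decides $\tau$. Suppose that $U$-many immediate successors of $t$ are good. By completeness, $U$-many of their witnesses give the same value, and the union of these witnesses shows that $t$ is good.

So if the stem of $T$ were not good, deleting all good nodes and their extensions would leave a condition. No extension of that condition could decide $\tau$, which is absurd. ∎

Thus $\mathbb P$ adds no bounded subsets of $\mu$, and so does not change $V_\mu$. By this and the chain condition, it preserves cardinals. In $W[H]$, the cardinal $\mu$ is a limit of measurables and has cofinality $\omega$.

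**Lemma 4.** *Let $\langle X_\nu:\nu\in I\rangle\in W$ be a sequence of nonempty elements of $V_\mu$, and let $\lambda<\chi$. In $W[H]$, any $\lambda$ members of $\prod_nX_{\nu_n}$ are captured by a single sequence $\langle Y_n\rangle$ with $Y_n\subseteq X_{\nu_n}$ and $|Y_n|\le\nu_n$.*

*Proof.* Fix in $W$ a sequence of names $\langle\dot x_\alpha:\alpha<\lambda\rangle$ for the given members. We may assume that every condition forces them to lie in the product.

For each $\alpha<\lambda$ and each increasing sequence $t=\langle t_0,\dots,t_n\rangle$ from $I$, Lemma 3 gives a condition $T^{\alpha,t}$ with stem $t$ and a value $y^{\alpha,t}\in X_{t_n}$ such that
$$T^{\alpha,t}\Vdash\dot x_\alpha(n)=y^{\alpha,t}.$$
At most $\nu$ such sequences end with $\nu$, so
$$f_\alpha(\nu)=\{y^{\alpha,t}:t\text{ ends with }\nu\}$$
defines a slalom in $W$. By Lemma 2 there is a slalom $g$ such that $E_\alpha=\{\nu:f_\alpha(\nu)\subseteq g(\nu)\}\in U$ for every $\alpha$. We show that $Y_n=g(\nu_n)\cap X_{\nu_n}$ works.

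Fix $\alpha$ and a condition $T$ with stem $s$. Let $T'$ consist of the nodes $u\in T$ such that:

* every entry of $u$ beyond $s$ lies in $E_\alpha$;
* $u\in T^{\alpha,t}$ whenever $s\subsetneq t\subseteq u$.

At each node of $T'$ extending $s$, the set of permitted next entries is a finite intersection of members of $U$. So $T'$ is a condition, and $T'_t\subseteq T^{\alpha,t}$ whenever $s\subsetneq t\in T'$.

By density, some such $T'$ belongs to $H$. For large $n$, the sequence $t=\langle\nu_0,\dots,\nu_n\rangle$ properly extends its stem. Then $T^{\alpha,t}\in H$ and $\nu_n\in E_\alpha$, so
$$x_\alpha(n)=y^{\alpha,t}\in f_\alpha(\nu_n)\subseteq g(\nu_n).\qquad∎$$

**Proof of Theorem B.** In $W[H]$, let $c:\lambda\times\mu\to\theta$, with $\lambda$ and $\theta$ as in the theorem. Let $X_\nu$ be the set of functions $(2^\nu)^+\to\theta$; it is the same in $W$ and $W[H]$. Put $\lambda_n=(2^{\nu_n})^+$.

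Lemma 4, applied to the sequences $\langle c_\alpha\restriction\lambda_n:n<\omega\rangle$, gives sets $Y_n$ that satisfy $(*)$ and
$$\theta^{|Y_n|}\le2^{\nu_n}<\lambda_n.$$
Apply Lemma 1 with $\kappa=\omega$. ∎

## 5. Two further conclusions of [5]

Neither remark is needed for the proofs above.

**Stationary sets.** The proof of Lemma 1 divides $\lambda$ into at most $2^\kappa$ classes, each of which is one side of a monochromatic rectangle whose other side has size $\mu$. If $\lambda$ is regular, one class is stationary. So in both theorems $A$ can then be taken stationary.

**Directed products of measurables.** The construction also gives the cardinal arithmetic of "the main claim" of [5], in cofinality $\omega$. After Laver's preparation, collapse $2^\mu$ to $\mu^+$ with conditions of size at most $\mu$. This forcing is ${<}\mu$-directed closed, so $\mu$ remains indestructibly supercompact. By reflection, there are unboundedly many measurable $\rho<\mu$ with $2^\rho=\rho^+$. Let $\rho(\nu)$ be the least one above $\nu$.

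Now choose any regular $\chi>\mu^+$ and force as before, so that $2^\mu\ge\chi$. Apply Lemma 4 with $X_\nu=\rho(\nu)$, and with $X_\nu=\rho(\nu)^+$. In each case $n\mapsto\sup Y_n+1$ belongs to the product and eventually exceeds all the captured functions. Hence both $\prod_n\rho(\nu_n)$ and $\prod_n\rho(\nu_n)^+$ are $\chi$-directed. This remains true on passing to a strictly increasing subsequence.
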